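\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem{prop}{Proposition}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{exa}{Example}
\newtheorem{rem}{Remark}

\renewcommand{\labelenumi}{\rm (\alph{enumi})}
\newcommand{\II}{\mathscr{I}}
\newcommand{\adj}{\frown}
\newcommand{\Lra}{\Longrightarrow}

\begin{document}
\title[Distributivity of the ideal lattice of an $L$-algebra]
{A short proof of the distributivity of the ideal lattice of an $L$-algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{$L$-algebra, ideal, distributive lattice, locale}
\subjclass[2020]{06B10, 06F05, 08A30}

\begin{abstract}
We give a short proof, directly from the axioms, of the theorem of Rump and Vendramin that
the ideals of any $L$-algebra form a distributive lattice. The argument consists in
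multiplying a path in a graph by one of its endpoints. It applies to infinite joins without
change.
\end{abstract}

\maketitle

\section{Introduction}

$L$-algebras were introduced by Rump \cite{Log} and provide a common setting for algebraic
logic and lattice-ordered groups. Brouwerian semilattices, MV-algebras and negative cones of
right $\ell$-groups are examples. The kernels of morphisms out of an $L$-algebra $X$ are its
ideals, and they form a complete lattice $\II(X)$. Under the hypothesis that this lattice is
distributive, Rump \cite{TopL} identified it with the lattice of open sets of a space, the
spectrum of $X$.

Rump and Vendramin \cite{RV} showed that the hypothesis is always satisfied. They embed $X$
into its self-similar closure $S(X)$, transfer ideals between $X$ and $S(X)$ by a theorem of
\cite{Gli}, and use the monoid structure of $S(X)$ to compute the join of two ideals.
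Distributivity is then deduced from the formula for the join. Facchini, Gran and Pompili
\cite{FGP} related $L$-algebras to subtractive varieties and commutator theory, referring to
\cite{RV} for distributivity. The theorem can also be obtained by combining the
correspondence between ideals and congruences \cite{Log} with a criterion of Duda \cite{Du}
from universal algebra (see Remark~\ref{r1}).

In this note, we prove the theorem without any of these results. A union of ideals defines a
graph on $X$, and the connected component of $1$ is an ideal (Proposition~\ref{p2}). Right
multiplication by $z$ turns a path from $z$ to $1$ into a path from $1$ to $z$ which stays
inside every ideal containing $z$. This gives the distributive law, for finite and infinite
joins alike (Theorem~\ref{t1}). The idea of pushing a chain through a term is due to
J\'onsson \cite{Jo}, and Chajda \cite{Ch} adapted it to the congruence class of a constant.
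The use of the element $x\cdot z$ is shared with \cite{RV}, and the calculations in
Proposition~\ref{p1} are those behind the fact that an ideal defines a congruence
\cite[Proposition~1]{Log}. The simplification comes from making these calculations once, for
the union of the given ideals, and reading off distributivity from the resulting paths.

\section{The graph of a union of ideals}

An {\em $L$-algebra} \cite{Log} is a set $X$ with a binary operation and an element $1$
such that, for all $x,y,z\in X$,
\begin{gather}
x\cdot x=x\cdot 1=1,\qquad 1\cdot x=x,\label{1}\\
(x\cdot y)\cdot(x\cdot z)=(y\cdot x)\cdot(y\cdot z),\label{2}\\
x\cdot y=y\cdot x=1\;\Lra\;x=y.\label{3}
\end{gather}
An {\em ideal} is a subset $I$ which contains $1$ and satisfies, for all $x,y\in X$,
\begin{align}
x\in I\text{ and }x\cdot y\in I\;&\Lra\;y\in I,\label{4}\\
x\in I\;&\Lra\;y\cdot x\in I,\label{5}\\
x\in I\;&\Lra\;y\cdot(x\cdot y)\in I\text{ and }(x\cdot y)\cdot y\in I.\label{6}
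\end{align}
Intersections of ideals are ideals, so every subset $U$ generates an ideal
$\langle U\rangle$. In the complete lattice $\II(X)$ of ideals, the join of a family is the
ideal generated by its union.

For the rest of this section, let $U$ be the union of a non-empty family of ideals. Then $U$
inherits \eqref{5} and \eqref{6}, although \eqref{4} may fail for it.

\begin{Definition}
Elements $x,y\in X$ are {\em adjacent}, written $x\adj y$, if $x\cdot y\in U$ and
$y\cdot x\in U$. We write $x\sim y$ if there is a {\em path}
$x=x_0\adj x_1\adj\cdots\adj x_n=y$ with $n\geqslant 0$.
\end{Definition}

Since adjacency is symmetric, $\sim$ is an equivalence relation.

\begin{prop}
\label{p1}
Let $u\in U$ and $x,y,z\in X$ with $x\adj y$. Then
\begin{enumerate}
\item $z\adj u\cdot z$,
\item $z\cdot x\adj z\cdot y$,
\item $x\cdot z\adj(x\cdot y)\cdot(x\cdot z)\adj y\cdot z$.
\end{enumerate}
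\end{prop}

\begin{proof}
Statement (a) is \eqref{6}. By \eqref{2} and \eqref{5}, we have
$(z\cdot x)\cdot(z\cdot y)=(x\cdot z)\cdot(x\cdot y)\in U$, and likewise with $x$ and $y$
interchanged. This is (b). Finally, (a) and \eqref{2} give
\[
x\cdot z\;\adj\;(x\cdot y)\cdot(x\cdot z)=(y\cdot x)\cdot(y\cdot z)\;\adj\;y\cdot z.
\qedhere
\]
\end{proof}

\begin{prop}
\label{p2}
The set $C:=\{x\in X\mid x\sim 1\}$ is an ideal containing $U$.
\end{prop}

\begin{proof}
By (b) and (c), multiplication on either side preserves $\sim$. So $x\sim 1$ implies
$x\cdot y\sim 1\cdot y=y$ and $y\cdot x\sim y\cdot 1=1$, which gives \eqref{4} and \eqref{5}
for $C$. From $x\cdot y\sim y$ we also get $y\cdot(x\cdot y)\sim y\cdot y=1$ and
$(x\cdot y)\cdot y\sim y\cdot y=1$, which gives \eqref{6}. For $u\in U$, (a) yields
$u\adj u\cdot u=1$.
\end{proof}

\section{The locale of ideals}

We can now prove the main theorem of \cite{RV}.

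\begin{thm}
\label{t1}
For every $L$-algebra $X$, the lattice $\II(X)$ is distributive. More generally, every ideal
$K$ and every non-empty family of ideals $I_\lambda$ satisfy
\[
K\cap\bigvee_\lambda I_\lambda=\bigvee_\lambda(K\cap I_\lambda).
\]
\end{thm}

\begin{proof}
With $U:=\bigcup_\lambda I_\lambda$, the claim reads
$K\cap\langle U\rangle=\langle K\cap U\rangle$, and the inclusion $\supseteq$ is clear. Let
$z\in K\cap\langle U\rangle$. By Proposition~\ref{p2}, there is a path from $z$ to $1$.
Applying Proposition~\ref{p1}(c) to each of its edges, we obtain a path
\[
1=z\cdot z=z_0\adj z_1\adj\cdots\adj z_m=1\cdot z=z
\]
whose vertices have the form $x\cdot z$ or $(x\cdot y)\cdot(x\cdot z)$. By \eqref{5}, they
all lie in $K$, and so $z_i\cdot z_{i+1}\in K\cap U$ for all $i<m$. Starting from $z_0=1$,
condition \eqref{4} now puts $z_1,\ldots,z_m=z$ successively into $\langle K\cap U\rangle$.
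\end{proof}

A complete lattice with this infinite distributive law is a {\em locale}. An ideal $P\ne X$
is {\em prime} if, for ideals $I$ and $J$, the inclusion $I\cap J\subseteq P$ forces
$I\subseteq P$ or $J\subseteq P$. The locale $\II(X)$ is {\em spatial} if each ideal is an
intersection of prime ideals. For completeness, we add the consequence of distributivity on
which the spectral theory of \cite{TopL, RV} rests, with its standard proof.

\begin{cor}
The locale $\II(X)$ is spatial. For ideals $I$ and $J$, the greatest ideal whose
intersection with $I$ lies in $J$ is
$I\cdot J=\{x\in X\mid\langle x\rangle\cap I\subseteq J\}$.
\end{cor}

\begin{proof}
Let $N$ be an ideal and $x\notin N$. Unions of non-empty chains of ideals are ideals, so
Zorn's lemma provides an ideal $P\supseteq N$ which is maximal with $x\notin P$. If neither
of two ideals $I,J$ lies in $P$, then $x\in(I\vee P)\cap(J\vee P)=(I\cap J)\vee P$, whence
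$I\cap J\not\subseteq P$. Thus $P$ is prime, and the first statement follows.

For the second, let $K$ be the join of all ideals whose intersection with $I$ lies in $J$.
Theorem~\ref{t1} gives $K\cap I\subseteq J$. Hence $x\in K$ if and only if
$\langle x\rangle\cap I\subseteq J$.
\end{proof}

\begin{rem}
\label{r1}
The closest general result is that of Duda \cite{Du}: a variety with a constant $1$ is
congruence permutable and distributive at $1$ if it has a term $s$ with
$s(x,x)=s(1,x)=1$ and $s(x,1)=x$. (For related criteria in quasivarieties, see
\cite[Section~4]{EK}.) By \eqref{1}, the term $s(x,y)=y\cdot x$ qualifies; its
subtractivity was noted in \cite{FGP}. To derive distributivity of $\II(X)$ in this way, one
proves that each ideal is the class of $1$ of a congruence, compares joins of ideals with
joins of congruences in the variety defined by \eqref{1} and \eqref{2}, applies the
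criterion, and translates back. In the proof above, Proposition~\ref{p1}(c) does two jobs:
it shows that right multiplication preserves $\sim$, and it supplies the path inside $K$.
For this reason we need neither the congruences modulo the individual ideals nor
permutability at $1$.
\end{rem}

Axiom \eqref{3} has not been used, so Theorem~\ref{t1} holds as it stands for the unital
cycloids of \cite{Log}, called pre-$L$-algebras in \cite{FGP}. Equation \eqref{2}, which
enters only through Proposition~\ref{p1}, cannot be omitted.

\begin{exa}
On $X=\{1,a,b,c,k\}$, put $x\cdot x=x\cdot 1=1$ for all $x$,
\[
a\cdot c=b,\qquad b\cdot c=a,\qquad c\cdot a=c\cdot b=c\cdot k=1,
\]
and $x\cdot y=y$ in the remaining cases. Then \eqref{1} and \eqref{3} hold, and the sets
$I=\{1,a\}$, $J=\{1,b\}$, $K=\{1,k\}$ satisfy \eqref{4}--\eqref{6}. By \eqref{4}, the join
$I\vee J$ contains $c$, and hence $k$. So $K\cap(I\vee J)=K$, whereas
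$K\cap I=K\cap J=\{1\}$.
\end{exa}

\end{document}
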